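\documentclass[oribibl,orivec]{llncs}
\usepackage{amsmath,amssymb,mathrsfs,url}
\let\doendproof\endproof
\renewcommand\endproof{\hfill$\qed$\doendproof}
\newcommand{\Back}[1]{\widehat{#1}}
\newcommand{\Til}{\mathscr{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A Linear-Time Algorithm for Tiling the Plane\\ $k$-Isohedrally with a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that $O(n)$ time suffices to decide whether a simple polygon with $n$ corners tiles the plane by translations, and also whether it tiles isohedrally.
More generally, the existence of a tiling with at most $k$ orbits of tiles can be decided in $(2k)^{O(k)}n$ time.
The best previous bound for isohedral tilings was $O(n\log^2 n)$, for polyominoes of perimeter $n$.
We also prove that, for fixed $k$, such a polyomino has $O(n^{k+1})$ grid tilings with at most $k$ orbits, and that this is tight.
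\end{abstract}

\section{Introduction}

Call a tiling of the plane \emph{$k$-isohedral} if its symmetry group has at most $k$ orbits of tiles, and \emph{isohedral} if it has one.
Every periodic tiling is $k$-isohedral for some $k$, and the least $k$ that a shape allows is its \emph{isohedral number}.
Whether any algorithm can recognize the polyominoes that tile the plane remains open (see~\cite{DL}), so algorithmic work has concentrated on tilings with few orbits (see~\cite{W18}).

Beauquier and Nivat~\cite{BN} proved that a polyomino tiles by translations exactly when its boundary word has the form $ABC\Back{A}\Back{B}\Back{C}$.
For perimeter $n$, Gambini and Vuillon~\cite{GV} tested this in $O(n^2)$ time, Proven\c{c}al~\cite{Pro} in $O(n\log^3 n)$ time, and Brlek, Proven\c{c}al, and F\'edou~\cite{BPF} in $O(n)$ time in special cases.
Winslow~\cite{W15} reached $O(n)$ for all polyominoes, and showed that there are $O(n)$ lattice tilings.

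When rotations and reflections are allowed, Keating and Vince~\cite{KV} gave a polynomial-time test for isohedral tilings by a polyomino.
Langerman and Winslow~\cite{LW} reduced the time to $O(n\log^2 n)$ by treating seven boundary criteria of Heesch and Kienzle~\cite{HK} separately.
To our knowledge this is still the best bound (see~\cite{Kap}).
For $k\geq 2$, isohedral numbers of many small polyforms were computed by Myers~\cite{Mye}, but we know of no bound better than the $n^{O(k)}$ of exhaustive search.

Here we give a deterministic algorithm that runs in linear time for every fixed $k$ (Theorem~\ref{thm:main}).
It accepts any simple polygon, and $n$ counts only corners.
Reflections, or both reflections and rotations, may be forbidden.
The algorithm also describes all of the $k$-isohedral tilings, using a number of linear systems that does not depend on $n$.
Listing them one by one in linear time is impossible: the maximum number of $k$-isohedral grid tilings of a polyomino of perimeter $n$ is $\Theta(n^{k+1})$ (Theorem~\ref{thm:count}).
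We do not settle the tiling problem in which $k$ is unbounded.

Two ideas come from the translation case: matched parts of the boundary are maximal~\cite{BPF}, and a long maximal part has few possible positions~\cite{W15}.
Our main step is to make the second idea repeatable, so that it locates all the parts (Theorem~\ref{thm:words}).
For this we use words with unknown exponents, a device going back to Lyndon~\cite{Lyn}, and the distinction between periodic and aperiodic patterns that is standard in string matching.

\section{Definitions}

\subsection{Words}

Each \emph{letter} $x$ has a \emph{complement} $\overline{x}$, whose complement is again $x$.
Letters can be complemented and tested for equality in constant time.
As in~\cite{W15}, $\Back{X}$ is the word $X$ reversed and complemented, a \emph{factor} is a particular occurrence of a word, and $X\equiv Y$ means that two factors spell the same word.
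\emph{Positions} are integers located between letters.
The factor of $H$ between positions $i$ and $j$ is written $H[i,j]$ and is identified with the interval $[i,j]$.

An integer $p\geq1$ is a \emph{period} of a word if any two of its letters at distance $p$ are equal.
A nonempty word is \emph{primitive} if it is not a power of a shorter word.
A \emph{run of period $p$} is a factor, possibly infinite, that has least period $p$ and length at least $2p$, and cannot be extended with period $p$.
By the theorem of Fine and Wilf~\cite{FW}, a word with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$.
We use three standard consequences.
\begin{itemize}
\item[(R1)] If $A$ is primitive, each factor of $AAA\cdots$ of length at least $2|A|$ has least period $|A|$.
\item[(R2)] A factor with least period $p$ and length at least $2p$ lies in a unique run of period $p$, called \emph{its run}. Its occurrences in this run are congruent modulo $p$, and all length-$p$ factors of the run are primitive.
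\item[(R3)] Distinct runs of periods $p$ and $q$ share fewer than $p+q$ letters.
\end{itemize}

\subsection{Factorizations}

A \emph{paired factorization} of a list of words cuts them into nonempty factors.
Some factors are grouped into disjoint pairs of \emph{mates} $X,Y$ with $Y\equiv\Back{X}$.
The others must be single letters and are called \emph{loose}.
The \emph{size} is the number of factors.
The factorization is \emph{admissible} if, for every factor $X$ with a mate $Y$, the letter after $X$ is not the complement of the letter before $Y$.
Its \emph{pattern} records the order of the factors, the pairing, and the value of each loose letter.

All \emph{affine forms} below have integer coefficients.
A \emph{family} consists of a pattern, a system of linear equations and inequalities in integer variables, and an affine form for each cut.
We require that every solution of the system gives a paired factorization with that pattern, called a \emph{member} of the family.

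\subsection{Polygons and tilings}

Polygons are simple, and a \emph{corner} is a boundary point with interior angle other than $\pi$.
A \emph{tiling} by $P$ is a set of copies of $P$ that cover the plane and have disjoint interiors.
We consider three \emph{modes}, in which the copies are obtained by arbitrary isometries, orientation-preserving isometries, or translations.
Let $G$ be the group of orientation-preserving isometries in the first two modes, and the group of translations in the third.
Every tile is then a $G$-image of a \emph{prototype}: either $P$ or, in the first mode only, a fixed mirror image of $P$.

Let $v_1,\dots,v_n$ be the corners of a polygon in clockwise order.
Its \emph{corner word} is the circular word whose $i$th letter is the directed path $v_{i-1}v_iv_{i+1}$, taken up to $G$.
The complement of a letter is the reversed path.
A letter determines an angle and two edge lengths, and in the translation mode also two edge directions.

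A \emph{polyomino} is a polygon that is a union of cells of the unit grid.
In a \emph{grid tiling}, every tile is such a union.
The \emph{boundary word} of a polyomino lists its clockwise unit steps, with opposite steps complementary.

Coordinates of general polygons are handled on a real RAM with arithmetic, comparisons, and square roots.
For polyominoes of perimeter $n$, a RAM with $O(\log n)$-bit words suffices.

\section{A Gluing Criterion}
\label{sec:criterion}

A periodic tiling is a torus assembled from finitely many tiles.
We put this classical observation into a form suited to words.

\begin{definition}
A \emph{gluing} of prototypes $Q_1,\dots,Q_h$ divides their boundaries at finitely many \emph{nodes} into \emph{sides}.
Each side is either a segment, called \emph{straight}, or has corners at both ends and at least one corner inside, and is called \emph{bent}.
The sides are matched in pairs so that:
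\begin{itemize}
\item[(G1)] An element of $G$ carries each side, directed clockwise, onto the reverse of its mate.
\item[(G2)] Identifying mates gives a connected surface, and the interior angles in each class of identified nodes sum to $2\pi$.
\end{itemize}
\end{definition}

A gluing induces a paired factorization of the corner words.
Corners that are nodes are loose, and the corners inside each bent side form a factor.
The gluing is \emph{admissible} if this factorization is.
A \emph{symmetry} of a gluing is a permutation $\tau$ of $\{1,\dots,h\}$ together with isometries $Q_i\to Q_{\tau(i)}$ that carry sides to sides and mates to mates, and that either all preserve or all reverse orientation.
A \emph{$k$-gluing} is a gluing with $h\leq 12k$ and at most $18h$ sides, together with at most $12$ symmetries that generate a group with at most $k$ orbits on $\{1,\dots,h\}$.

\begin{lemma}
\label{lem:criterion}
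Every $k$-gluing determines a $k$-isohedral tiling by $P$, up to congruence.
Every such tiling arises from an admissible $k$-gluing.
For a polyomino, the same holds for grid tilings and gluings whose straight sides have integer lengths.
\end{lemma}

\begin{proof}
\textbf{Gluing $\Rightarrow$ tiling.}
By (G1) and (G2), the glued surface is closed, connected, oriented, and locally Euclidean.
By the Killing--Hopf theorem~\cite{Sti}, its universal cover is the Euclidean plane.
Each lift of $Q_i$ is a local isometry on a connected interior, and so is the restriction of an isometry.
These lifts tile the plane.
Place one lift in the position of its prototype.
Passing from neighbor to neighbor, (G1) shows that every tile is a $G$-image of its prototype.

Deck transformations act transitively on the lifts of each $Q_i$.
Each symmetry of the gluing induces an isometry of the surface, which lifts to a symmetry of the tiling.
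So there are at most $k$ orbits.

\textbf{Tiling $\Rightarrow$ gluing.}
The symmetry group $\Gamma$ of a $k$-isohedral tiling is discrete and has a bounded fundamental domain.
It is thus a wallpaper group, and its translations form a lattice $\Lambda$ of index at most $12$~\cite{GS}.
There are $h\leq12k$ tiles modulo $\Lambda$.

A \emph{junction} is a point in at least three tiles.
Every tile contains one, since distinct tiles cannot share their whole boundary.
The junctions cut the boundaries into \emph{contacts}, each shared by two tiles.
If the torus $\RR^2/\Lambda$ has $V$ junctions and $E$ contacts, then $V-E+h=0$ and $2E\geq3V$.
So $E\leq3h$.

A point inside a contact is a corner of both tiles or of neither.
Call such a corner \emph{irregular} if the two tiles do not have the same two edges there.
Equivalently, its two letters are not complementary.
Only the first and last corners inside a contact can be irregular.
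Take the junctions and irregular corners as nodes.
This gives at most $2\cdot3\cdot E\leq18h$ sides.

Suppose that a side shared by tiles $T,T'$ has a corner inside, and let $c$ be the first one.
Since $c$ is not irregular, the edge $ac$ arriving at $c$ along the side is an edge of both tiles.
No node lies inside this edge, and $a$ is a corner, so the side starts at $a$.
The letters of $T$ and $T'$ at $a$ are not complementary: either $a$ is irregular, or it is a junction and the two angles sum to less than $2\pi$.
The same holds at the other end.
So the side is bent, and the gluing is admissible.
The nodes are $\Gamma$-invariant, so $\Gamma/\Lambda$ supplies the symmetries.

\textbf{Grid tilings.}
In a grid tiling all nodes are grid points.
Conversely, if the straight sides have integer lengths, then all nodes are grid points of the prototypes, and the maps in (G1) preserve the grid.
\end{proof}

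\section{An Algorithm for Describing Factorizations}
\label{sec:words}

This section concerns arbitrary words.
Let $s\geq2$.
Let $U$ be a non-circular word of length $N$ that begins and ends with a letter $\#$ whose complement does not occur in $U$.
We will find the admissible factorizations of $U$ one pair at a time.
The stretches of $U$ not yet factored are called \emph{gaps}.
Their lengths are affine forms in the variables of a growing linear system.

\subsection{Describing a gap}

A \emph{description} of a gap consists of a known bi-infinite word
\[ H=\cdots AAA\,M\,BBB\cdots, \]
called its \emph{host}, and two \emph{ends} $\ell,r$.
Here $A$ and $B$ are primitive, $M=H[0,|M|]$ is the \emph{core}, and the parts on either side of the core are the \emph{tails}.
For every solution of the system, the gap together with the adjacent letter on each side must spell $H[\ell-1,r+1]$.
The left end must have one of two forms:
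\begin{itemize}
\item $\ell=0$, and $|A|=1$.
\item $\ell=-x|A|$ for an affine form $x\geq0$, and $M$ begins with $A^{4s}$.
\end{itemize}
Symmetrically, either $r=|M|$ and $|B|=1$, or $r=|M|+y|B|$ with $y\geq0$ and $M$ ends with $B^{4s}$.

A position in a host is \emph{fixed} if it is a known integer.
It \emph{slides} in a known run $I$ of period $p$ if it has the form $a+p\xi$, with $a$ an integer and $\xi$ an affine form, and lies strictly inside $I$ in every solution.
Thus each end of a gap is either fixed or slides in the run containing its tail.

\begin{lemma}
\label{lem:describe}
Let $[\ell,r]$ be a subinterval of a described gap with host $H$, and suppose each of $\ell,r$ is fixed or sliding.
The solutions can be covered by $O(s^2)$ cases, each given by $O(1)$ linear constraints, such that $[\ell,r]$ has a description in each case.
\end{lemma}

\begin{proof}
We first write $H[\ell,r]$ as $A^xMB^y$, with $A,B$ primitive, so that it is preceded by the last letter of $A$ and followed by the first letter of $B$.

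\textbf{Both ends slide in one run.}
Let $p$ be its period.
The residues of $\ell$ and $r$ modulo $p$ are known.
So $r-\ell=px+j$, with $x\geq0$ an affine form and $0\leq j<p$ known.
Let $A$ be the repeating block of the run, starting at the residue of $\ell$.
Take $M=A[0,j]$, $B=A[j,j+1]$, and $y=0$.

\textbf{All other cases.}
We find a known position $c$ with $\ell\leq c\leq r$.
If an end is fixed, it serves as $c$.
Otherwise the ends slide in distinct runs $I,J$ of periods $p,q$.
If an endpoint of $I$ or $J$ lies in $[\ell,r]$, it serves as $c$.
If none does, then $[\ell,r]\subseteq I\cap J$, which has length less than $p+q$ by (R3).
An end with the larger period then has at most two possible values, and its value serves as $c$.
So there are at most six choices of $c$.
Add the constraints $\ell\leq c\leq r$.

If $\ell$ is fixed, put $a=\ell$ and $x=0$, and let $A$ be the letter before $\ell$.
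If $\ell$ slides in $I$ with period $p$, let $a\leq c$ be the largest position strictly inside $I$ that is congruent to $\ell$ modulo $p$.
Put $x=(a-\ell)/p$, and let $A$ be the repeating block of $I$ starting at this residue.
Define $b\geq c$, $y$, and $B$ symmetrically, and take $M=H[a,b]$.

\textbf{Padding the core.}
Split into the cases $x=0,1,\dots,4s-1$ and $x\geq4s$.
If the value of $x$ is prescribed, move $A^x$ into $M$, replace $A$ by its last letter, and make the end fixed.
Otherwise move $A^{4s}$ into $M$ and replace $x$ by $x-4s$.
Do the same on the right.
\end{proof}

\subsection{Finding the factors}

\begin{lemma}
\label{lem:linear}
In $s^{O(s)}N$ time one can compute $s^{O(s)}$ families whose members include every admissible paired factorization of $U$ of size at most $s$.
Each family has $O(s)$ factors, variables, and constraints, with coefficients of $O(s+\log N)$ bits.
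\end{lemma}

\begin{proof}
We describe a procedure that makes guesses; the algorithm tries all of them.
The procedure keeps a linear system and a division of $U$ into \emph{settled} factors and described gaps, which may be empty.
It maintains two properties:
\begin{enumerate}
\item For any guesses and any solution, the descriptions and loose letters are correct, and settled mates $X,Y$ satisfy $Y\equiv\Back{X}$.
\item For any admissible \emph{target} factorization of size at most $s$, some guesses and some solution make the settled factors and their pairing part of the target.
\end{enumerate}
Initially the two outer letters $\#$ are settled as loose.
The rest of $U$ is one gap with fixed ends.

\textbf{Short cores.}
Let $m$ be the greatest length of a core.
If $m<4s$, then all ends are fixed, and the $O(s)$ gaps are known words of total length $O(s^2)$.
Guess the at most $s$ remaining cuts and the pairing, verify the pairs, and output the family.
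There are $s^{O(s)}$ choices.
If $m\geq4s$, perform the following \emph{round}, which settles one pair, and repeat.

\textbf{Choosing a block.}
Let $L=\lfloor m/s\rfloor\geq4$.
By the definition of a description, every tail of every host has a period of at most $L/4$.
Take $s$ disjoint factors of length $L$ in a longest core.
The target has fewer than $s$ cuts, so one of these factors, $Z$, lies within a single target factor $X$.
Since $|X|>1$, it has a mate $Y$, which also lies in a gap.
Guess $Z$ and the gap of $Y$.
Let $H,H'$ be the hosts of the two gaps, which may be the same gap, and let $M'$ be the core of $H'$.

For an integer $\sigma$, write $\sigma-[i,j]$ for $[\sigma-j,\sigma-i]$.
In host coordinates, $Y=\sigma-X$ for some $\sigma$.
Say that the hosts \emph{agree} on $[i,j]$ if $H'[\sigma-j,\sigma-i]\equiv\Back{H[i,j]}$.
Descriptions include the letters adjacent to the gaps, so admissibility gives:
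\begin{equation}
\label{eq:max}
\text{$X$ is the maximal interval containing $Z$ on which the hosts agree.}
\end{equation}
In particular, if $\sigma$ is known, then scanning outward from $Z$ finds $X$ and $Y$, and their ends are fixed.
Let $p$ be the least period of $Z$.

\textbf{Case 1: $p>L/4$.}
The occurrence $\sigma-Z$ of $\Back{Z}$ is not contained in a tail.
So it lies in $[-L,|M'|+L]$, an interval of length $O(sL)$.
Occurrences of $\Back{Z}$ start at least $p$ apart, so there are $O(s)$ candidates.
Guess one, which makes $\sigma$ known.

\textbf{Case 2: $p\leq L/4$.}
Let $R$ be the run of $Z$ in $H$, and $R'$ the run of $\sigma-Z$ in $H'$.
If $\sigma-Z$ lies in a tail, then $R'$ contains that tail by (R1).
So in any case $R'$ contains an occurrence of $\Back{Z}$ within $[-2L,|M'|+2L]$.
By (R3), occurrences with different runs start more than $L/2$ apart.
So there are $O(s)$ candidates for $R'$, and we guess one.

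Next guess whether $R$ and $\sigma-R'$ have the same finite left end, the same finite right end, or neither.
In the first two cases $\sigma$ is known.
In the third, use (R2) to write $\sigma=\sigma_0+pz$, with $\sigma_0$ known and $z$ a new variable, and require $Z\subseteq\sigma-R'$.
The hosts agree on $R\cap(\sigma-R')$, because they agree on $Z$ and both runs have period $p$.
By~\eqref{eq:max}, this intersection is finite.
At each of its ends, exactly one of the two runs continues, so the agreement stops.
Hence
\[ X=R\cap(\sigma-R'),\qquad Y=R'\cap(\sigma-R). \]
Guess which of the two intervals supplies each end of $X$, and add the corresponding strict inequalities.
Now each end of $X$ is either an end of $R$, and so fixed, or slides in $R$.
The same holds for $Y$ and $R'$.
We call the factors found in this third case \emph{elastic}.

\textbf{Settling the pair.}
Add inequalities stating that $X$ and $Y$ lie in their gaps.
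If they share a gap, guess their order and require that they do not overlap.
Settle them.
At most four intervals are left over from their gaps, each with fixed or sliding ends.
Describe these by Lemma~\ref{lem:describe}, guessing the cases.
Every solution of the new system gives $Y\equiv\Back{X}$, and the correct guesses retain the target.
So both properties persist.

\textbf{Running time.}
Abandon a branch if a guessed object does not exist, if it needs more than $s/2$ rounds, or if a core or an interval of agreement has more than $N$ letters.
None of this happens on a correct branch.
A round has $s^{O(1)}$ outcomes, so there are $s^{O(s)}$ branches.

By (R3), a run of period at most $L/4$ that shares $L$ letters with a tail contains that tail.
So the runs used in a round can be found by scanning $O(N)$ letters each.
Least periods and occurrences are found in linear time by equality tests~\cite{KMP}.
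A round thus takes $s^{O(1)}N$ time.
It adds at most one variable and $O(1)$ constraints.
Each new exponent is a signed sum of at most two earlier exponents or variables, plus an integer of size $O(N+s)$.
This gives the bound on coefficients.
Finally, the cuts in $U$ are sums of factor lengths, and so are affine forms.
\end{proof}

\begin{theorem}
\label{thm:words}
The conclusion of Lemma~\ref{lem:linear} also holds for any list of nonempty circular words of total length $N$.
\end{theorem}

\begin{proof}
We may assume that there are $h\leq s$ words.
Open each at an arbitrary position and form $U=\#W_1\#W_2\#\cdots\#W_h\#$, where $\#\neq\overline{\#}$ are new letters.
Consider an admissible factorization of the circular words of size at most $s$.
Whenever an opening falls inside a factor, split the factor there and split its mate at the corresponding position.
This gives a paired factorization of $U$ of size at most $s+3h+1$.
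It is admissible, since every comparison of letters that is new or altered involves $\#$.

Apply Lemma~\ref{lem:linear} with this size bound.
In each resulting family, drop the letters $\#$, which are loose, and try all $2^{O(s)}$ ways of erasing cuts.
Keep those in which loose letters are not merged and, for each merged factor $X_1\cdots X_j$, the mates form another merged factor $Y_j\cdots Y_1$.
This condition depends only on the pattern.
So the results are families, and they include the original factorization.
\end{proof}

\section{A Bound on the Number of Tilings}
\label{sec:count}

The families also show how tilings can differ from each other.
We first compare two members of one family, and then interpret the difference as a slip along parallel faults.

\begin{lemma}
\label{lem:changing}
Take two members of a family constructed in Lemma~\ref{lem:linear}.
Call a factor of the first \emph{changing} if it has a different length in the second.
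Let $X$ be changing, with least period $p$.
Then:
\begin{enumerate}
\item $|X|\geq4p$, and one version of $X$ extends the other periodically by a multiple of $p$ letters.
\item $X$ and its mate are both proper prefixes or both proper suffixes of their runs in $U$.
\item The opposite end of the run of $X$ is occupied by another changing factor with the same run.
\end{enumerate}
\end{lemma}

\begin{proof}
A factor with two fixed ends has constant length, and one with two sliding ends has the length of the other run used in its round.
So $X$ is elastic, with one fixed end and one sliding end.
Claim~1 follows, since $|X|\geq L\geq4p$.
The host and $U$ coincide on $X$ and its two adjacent letters, so the period stops at the fixed end and continues past the sliding end.
If the left end of $X$ is fixed, then its right end comes from the left end of $R'$, so the left end of its mate is fixed too.
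The other case is symmetric, and claim~2 follows.

For claim~3, follow the procedure using the first solution.
Whenever a position of a gap slides in a host run of period $q$, at least $2q$ letters of this run lie in the gap.
\emph{Label} the position with the run of these letters in $U$.
For a run $\rho$ of $U$, define the affine form
\[ S_\rho=\sum(\text{right ends labeled }\rho)-\sum(\text{left ends labeled }\rho), \]
where the sums range over the current gaps and settled factors, each in the coordinates of its own host.

We show that $S_\rho$ always has equal values at the two solutions.
Initially it is zero.
When $X$ and $Y$ are cut out of their gaps, each new sliding position occurs once as a left end and once as a right end, so $S_\rho$ is unchanged.
Lemma~\ref{lem:describe} affects the terms in only three ways.
It shifts a term by a constant, replaces two terms $r-\ell$ with the same label by one term that differs from $r-\ell$ by a constant, or removes a term that an equation has made constant.
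The surviving ends keep their labels.
So the equality persists.

At the end no gaps remain.
Up to a constant, $S_\rho$ is then the total length of the elastic factors whose run is $\rho$.
So the run of $X$ is also the run of a second changing factor.
By claim~2 and disjointness, this factor is at the opposite end.
\end{proof}

A \emph{fault} in a grid tiling is a bi-infinite grid path whose word of steps has a period $p$ such that any $4p$ consecutive steps form an arc of the boundary of one tile.
Its \emph{direction} is the sum of $p$ consecutive steps, which is nonzero because boundaries are simple.

\begin{lemma}
\label{lem:parallel}
All faults of a grid tiling have parallel directions.
\end{lemma}

\begin{proof}
Suppose that faults $F_1,F_2$ with periods $p_1\geq p_2$ are not parallel.
By the Fine--Wilf theorem, each common subpath has fewer than $2p_1$ steps.
Push $F_1$ slightly to its left.
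The resulting curve and $F_2$ follow two crossing lines at bounded distance, so they cross an odd number of times.
These crossings correspond to the ends of maximal common subpaths, possibly single points, at which $F_2$ attaches to the left of $F_1$.
Hence $F_2$ attaches to some such subpath once on the left and once on the right.

Extend this subpath along $F_1$ by one step at each end.
The result has at most $4p_1$ steps, so it is an arc of the boundary of one tile.
One of the two attaching steps of $F_2$ then enters the interior of that tile, which is impossible.
\end{proof}

\begin{theorem}
\label{thm:count}
Up to congruence, a polyomino of perimeter $n$ has at most $(2k)^{O(k)}n^{k+1}$ grid tilings that are $k$-isohedral.
For each fixed $k$, there are polyominoes with $\Omega(n^{k+1})$ such tilings.
\end{theorem}

\begin{proof}
\textbf{Types of tilings.}
Fix a starting vertex on each of the at most eight orientations of the polyomino.
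Given a tiling, define $\Gamma$, $\Lambda$, $h$, and the contacts as in Lemma~\ref{lem:criterion}.
The contacts give a paired factorization of $h$ boundary words, of size at most $6h$.
It is admissible, because the two tiles along a contact leave a junction by different grid edges.
Open the words at their starting vertices, as in Theorem~\ref{thm:words}, and choose a family from Lemma~\ref{lem:linear} containing the result.

The \emph{type} of the tiling records the $h$ orientations, this family, and the way its factors merge into contacts.
It also records, for each element of $\Gamma/\Lambda$, its linear part and its permutation of the merged factors.
There are $(2k)^{O(k)}$ types.
Fix a tiling $\Til_0$, with groups $\Gamma$ and $\Lambda$, and let $\Til$ be any tiling of the same type.

\textbf{Changing factors lie on faults.}
Apply Lemma~\ref{lem:changing} with $\Til_0$ as the first member.
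Let $X$ be changing, with least period $p$.
Its run contains no $\#$, so it is an arc of a tile.
At the opposite end of this run is a changing factor $X'$.
The run of the mate of $X'$ is an arc of the neighboring tile.
Mates are traversed in opposite directions, so by claim~2 the second arc overlaps the first along $X'$ and continues beyond it with period $p$.

Repeat this forever, and do the same starting from the mate of $X$.
Consecutive arcs overlap in at least $4p$ steps, so together they form a fault of $\Til_0$.
By Lemma~\ref{lem:parallel}, there is a vector $v\neq0$, depending only on $\Til_0$, that is parallel to all its faults.
By claim~1, the sum of the steps of any factor differs between $\Til_0$ and $\Til$ by an element of $\RR v$.

\textbf{Displacements of tiles.}
The tori of the two tilings have the same oriented cell structure.
Lifting this correspondence gives a bijection $T\mapsto T+t(T)$ from $\Til_0$ to $\Til$.
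The vector between the starting vertices of two neighbors is a signed sum of the steps of whole factors.
So the difference of $t$ across any contact lies in $\RR v$.
This difference is also an integer vector of length at most $2n$.
After translating $\Til$, we may assume that $t$ takes values in $\RR v$.

Let $\gamma\in\Gamma$ have linear part $\gamma_*$.
Since the types are equal, the bijection carries $\gamma$ to a symmetry of $\Til$ with the same linear part, say $u\mapsto\gamma(u)+c(\gamma)$.
Therefore
\begin{equation}
\label{eq:equivariant}
t(\gamma T)-\gamma_*t(T)=c(\gamma)\quad\text{for all }T\in\Til_0.
\end{equation}
On $\Lambda$ the map $c$ is additive with values in $\RR v$, so $c(\lambda)=\varphi(\lambda)v$ for a linear functional $\varphi$.
The map $\lambda\mapsto\lambda+c(\lambda)$ preserves orientation and carries $\Lambda$ onto the lattice of $\Til$.
Both tori have the area of $h$ tiles, so its determinant $1+\varphi(v)$ equals $1$.
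Thus $\varphi(v)=0$.

\textbf{Counting displacements.}
Consider the vector space of all functions $t:\Til_0\to\RR v$, modulo constants, that satisfy~\eqref{eq:equivariant} for some $c$ with $\varphi(v)=0$.
The possible $\varphi$ form a line.
If $\varphi=0$, then $t$ is $\Lambda$-invariant, and we may normalize it to have mean zero on the $h$ classes.
Averaging~\eqref{eq:equivariant} then gives $c=0$, so $t$ is determined by its values on at most $k$ tiles.
The space therefore has dimension at most $k+1$.

The differences across contacts are linear functionals that together determine $t$ modulo constants.
So at most $k+1$ of them already do.
For actual tilings, each of these takes $O(n)$ values.
Multiplying by the number of types gives the upper bound.

\textbf{The lower bound.}
Take the $m\times1$ rectangle with $m\geq2$, so that $n=2m+2$.
Tile each row $\RR\times[j,j+1]$ with cuts at $a_j+m\ZZ$, and let $d_j=a_j-a_{j-1}\bmod m$.
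Choose $d_0,\dots,d_k\in\ZZ/m\ZZ$ freely, and extend by $d_{-j}=d_j$ and $d_{k+j}=d_{k-j}$.
Then $a_j+a_{-1-j}$ and $a_{k+j}+a_{k-1-j}$ are constant modulo $m$.
So the tiling has half-turn symmetries centered at heights $0$ and $k$.
Together with the translation by $(m,0)$, they leave at most $k$ orbits.
A congruence between two such tilings can only shift, reverse, or negate the $2k$-periodic sequence $(d_j)$.
Hence at least $m^{k+1}/(8k)$ of them are pairwise noncongruent.
\end{proof}

\section{An Algorithm for Finding Tilings}
\label{sec:algorithm}

It remains to decide which members of a family come from gluings.
All members can be treated at once, because the angles and lengths that matter are recorded in the pattern.

\begin{lemma}
\label{lem:test}
Let $P$ have $n$ corners.
Consider a family produced by Theorem~\ref{thm:words} for the corner words of $h\leq12k$ prototypes, with $s=36h$.
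In $(2k)^{O(k)}n$ time one can compute $(2k)^{O(k)}$ feasible linear systems, each in $O(k)$ integer and real variables, whose solutions give exactly the $k$-gluings that induce a member of the family.
\end{lemma}

\begin{proof}
\textbf{Combinatorial choices.}
Discard the family unless every paired factor has a loose letter on each side.
In every member, a paired factor and its two flanking edges then form a bent side, and (G1) holds for these sides.
The remaining edges join consecutive loose corners; call them \emph{free}.
The pattern determines the angles at loose corners and the lengths of free edges, and in the translation mode also their directions.

Guess the number of straight sides on each free edge, with at most $18h$ sides in all, and guess their matching.
Guess at most $12$ symmetries, each as a permutation of the sides and a sign $\varepsilon=\pm1$.
Each must preserve or reverse all the cyclic orders according to $\varepsilon$, and must respect mates, bent sides, and the nodes that are corners.
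There are $(2k)^{O(k)}$ choices.

Check the number of orbits.
In the translation mode, check that matched straight sides have opposite directions.
Check (G2), using the angle $\pi$ at nodes that are not corners.
Angles can be added by multiplying unit complex numbers and counting full turns.
None of these checks depends on the member.

\textbf{Real variables.}
Give each straight side a positive unknown length.
Require that these lengths add up correctly on each free edge, are equal on mates, and are preserved by the guessed permutations.
This completes (G1).
The system has $O(k)$ variables and constraints and does not depend on the member.
To test it, maximize a common lower bound on the lengths by trying all $2^{O(k)}$ bases of the linear program.

\textbf{Integer variables.}
Start with the system of the family.
Require that each guessed permutation carries each bent side to one with the same number of corners.
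Its action on the corner nodes of $Q_i$ then extends to a map $j\mapsto c+\varepsilon j\pmod n$ from the corners of $Q_i$ to those of $Q_{\tau(i)}$.
Here $c$ is an affine form, read from one corner node and its image.

This map comes from an isometry exactly when it preserves all angles and edge lengths.
The integers $c$ for which it does are the shifts at which one circular sequence matches another.
They form either the empty set or a class $c_0+d\ZZ$, and string matching~\cite{KMP} finds them in $O(n)$ time.
Reject the guess in the first case.
In the second, add the equation $c=c_0+dz$ with a new integer variable $z$.

The resulting isometry maps corner nodes as guessed, and the real system makes it map the other nodes as guessed too.
So the two systems together say precisely that the guessed data form a $k$-gluing.
The integer system has $O(k)$ variables and constraints, with coefficients of $O(k+\log n)$ bits.
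Kannan's algorithm~\cite{Kan} solves an integer linear system in $q$ variables in time $q^{O(q)}$ times a fixed polynomial in its bit length.
Here this is $(2k)^{O(k)}(\log n)^{O(1)}$.
Keep the guesses for which both systems are feasible.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $P$ be a simple polygon with $n$ corners and let $k\geq1$.
In each of the three modes, it can be decided deterministically in $(2k)^{O(k)}n$ time whether $P$ has a $k$-isohedral tiling.
Within the same time one can compute $(2k)^{O(k)}$ linear systems, each in $O(k)$ integer and real variables, whose solutions give exactly these tilings, up to congruence and possibly with repetition.
The same holds for the grid tilings of a polyomino of perimeter $n$.
\end{theorem}

\begin{proof}
A gluing with at most $18h$ sides induces a factorization of size at most $36h$.
For each $h\leq12k$ and each of the at most $2^h$ lists of prototypes, apply Theorem~\ref{thm:words} with $s=36h$, and then apply Lemma~\ref{lem:test} to each family.
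Every solution obtained is a $k$-gluing, and every admissible $k$-gluing is obtained.
The result follows from Lemma~\ref{lem:criterion}.
For grid tilings, require the lengths of straight sides to be integers, and test that system with Kannan's algorithm as well.
\end{proof}

A polygon that tiles by translations also has a lattice tiling (see~\cite{BN} for polyominoes and~\cite{Ken} for all topological disks), and a lattice tiling is isohedral.
So the case $k=1$ gives:

\begin{corollary}
For a simple polygon with $n$ corners, $O(n)$ time suffices to decide whether it tiles the plane by translations, and whether it tiles the plane isohedrally.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BN} D.~Beauquier and M.~Nivat. On translating one polyomino to tile the plane. \emph{Discrete Comput. Geom.}, 6:575--592, 1991.

\bibitem{BPF} S.~Brlek, X.~Proven\c{c}al, and J.-M. F\'edou. On the tiling by translation problem. \emph{Discrete Appl. Math.}, 157:464--475, 2009.

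\bibitem{DL} E.~D. Demaine and S.~Langerman. Tiling 3D space by (translates of) a single polycube is undecidable. arXiv:2610.12392, 2026.

\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{GV} I.~Gambini and L.~Vuillon. An algorithm for deciding if a polyomino tiles the plane. \emph{RAIRO Theor. Inform. Appl.}, 41:147--155, 2007.

\bibitem{GS} B.~Gr\"unbaum and G.~C. Shephard. \emph{Tilings and Patterns}. Freeman, 1987.

\bibitem{HK} H.~Heesch and O.~Kienzle. \emph{Fl\"achenschluss}. Springer, 1963.

\bibitem{Kan} R.~Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.}, 12:415--440, 1987.

\bibitem{Kap} C.~S. Kaplan. Detecting isohedral polyforms with a SAT solver. arXiv:2406.16407, 2024.

\bibitem{KV} K.~Keating and A.~Vince. Isohedral polyomino tiling of the plane. \emph{Discrete Comput. Geom.}, 21:615--630, 1999.

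\bibitem{Ken} R.~Kenyon. Rigidity of planar tilings. \emph{Invent. Math.}, 107:637--651, 1992. Erratum, 112:223, 1993.

\bibitem{KMP} D.~E. Knuth, J.~H. Morris, and V.~R. Pratt. Fast pattern matching in strings. \emph{SIAM J. Comput.}, 6:323--350, 1977.

\bibitem{LW} S.~Langerman and A.~Winslow. A quasilinear-time algorithm for tiling the plane isohedrally with a polyomino. In \emph{SoCG 2016}, LIPIcs 51, 50:1--50:15. arXiv:1507.02762.

\bibitem{Lyn} R.~C. Lyndon. Equations in free groups. \emph{Trans. Amer. Math. Soc.}, 96:445--457, 1960.

\bibitem{Mye} J.~Myers. Polyform tiling. \url{https://www.polyomino.org.uk/mathematics/polyform-tiling/}.

\bibitem{Pro} X.~Proven\c{c}al. \emph{Combinatoire des mots, g\'eom\'etrie discr\`ete et pavages}. PhD thesis, Universit\'e du Qu\'ebec \`a Montr\'eal, 2008.

\bibitem{Sti} J.~Stillwell. \emph{Geometry of Surfaces}. Springer, 1992.

\bibitem{W15} A.~Winslow. An optimal algorithm for tiling the plane with a translated polyomino. arXiv:1504.07883, 2015.

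\bibitem{W18} A.~Winslow. Some open problems in polyomino tilings. In \emph{Developments in Language Theory}, 2018.

\end{thebibliography}

\end{document}
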